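\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{Steady-State Blocking Probabilities for $GI/GI/n$ Loss Systems\\
in the Halfin--Whitt Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the steady-state blocking probability of the $GI/GI/n$ loss
system, multiplied by the square root of the offered load, converges in the
Halfin--Whitt regime. Only a finite interarrival variance and a finite mean
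service time are needed. The limit is the value of a linear program driven by a
Gaussian process. We give sharp bounds on it that hold for every service
distribution, and we compute the factor by which Hayward's approximation errs
when the safety margin is large. The convergence extends to waiting rooms of
square-root size if the service distribution has a density. The proof starts
from uniform moment bounds, analogous to those obtained by the basic adjoint relationship
(BAR) method of \citet{GCD}.
\end{abstract}

\section{Introduction}

In an $n$-server loss system with Poisson arrivals, the blocking probability $B$
is given by Erlang's formula for every service distribution \citep{Sev}. Let the
mean service time be one and the arrival rate be $\lambda$. If
$(n-\lambda)/\sqrt\lambda\to\beta$, which is the regime of \citet{HW}, then
$\sqrt\lambda B\to H_1(\beta)$ \citep{Jag}. Here
\begin{equation}\label{eq:H}
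H_z(\beta)=\sqrt z\,\frac{\varphi(\beta/\sqrt z)}{\Phi(\beta/\sqrt z)},
\end{equation}
and $\varphi,\Phi$ are the standard normal density and distribution function.
With renewal arrivals, insensitivity is lost \citep{Wolff} and no general
formula is available. Practice relies on Hayward's approximation \citep{Fred},
which in this regime reads $\sqrt\lambda B\approx H_z(\beta)$, with $z$ the
peakedness of the traffic. \citet{Bor76} proved this limit for exponential
service times, and \citet{SW} obtained the corresponding process limit.
\citet{W05} treated finite waiting rooms when the service time is exponential
or zero. For general service times, \citet{W84} and \citet{LW} developed
heuristic approximations. To our knowledge, it has remained open whether
$\sqrt\lambda B$ converges at all in this case, and what the limit is.

This paper settles the question. For every service distribution $F$ with mean
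one, and every interarrival distribution with finite squared coefficient of
variation $c^2$ (apart from the fully deterministic system), we prove
\begin{equation}\label{eq:intro}
\sqrt\lambda\,B\longrightarrow \ell(\beta,c,F),
\end{equation}
together with convergence of the whole stationary process. The limit always
lies between $H_1(\beta)$ and $H_{c^2}(\beta)$, and neither bound can be
improved. In general it is not Hayward's value: for continuous $F$, the ratio
$\ell/H_z(\beta)$ tends to $(1+c^2)/(2z)$ as $\beta\to\infty$.

More is known when the waiting room is infinite. \citet{Reed} proved a process
limit for general $F$, building on the infinite-server analysis of \citet{KP}.
\citet{GG} proved steady-state tightness, and \citet{AR} proved steady-state
convergence under regularity and moment conditions on $F$. These results do not
cover blocking. Our state equation is Reed's equation with an added boundary
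term. This term acts through the kernel $1-F$, so each loss has a long memory.

We work in steady state throughout, as \citet{GCD}
do for generalized Jackson networks. They correct the test functions in
the Palm form of the BAR \citep{BDM17,BDM23} so that the leading jump terms
cancel, and then obtain uniform moment bounds by induction on the order.
(\citet{Hong} applies the BAR to the $GI/GI/n$ queue with an infinite waiting
room.) We use a similar residual-time correction for arrivals. Residual service times
may have infinite mean here, so we correct each job by its probability of still
being in service instead. To identify the limit, we prove a comparison principle
for stationary solutions of the state equation. Its last step is a variant of
Borovkov's renovating events \citep{Bor84}.

Section~\ref{sec:setting} describes the model and states the results.
Section~\ref{sec:sketch} introduces the test functions and outlines the
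argument, and Section~\ref{sec:proof} contains the proofs.

\section{Problem Setting and Main Results}\label{sec:setting}

\subsection{The Loss System and the Halfin--Whitt Regime}

Let $S$ have a distribution $F$ on $[0,\infty)$ with $\E S=1$, and put $G=1-F$.
Atoms are allowed, also at zero. Throughout, $h=1/2$ and $p=G(h)$, which is
positive because $\E S=1$. For a function $y$ on $\R$ we write
$y(s,t]=y(t)-y(s)$ and
\[
(F*y)(t)=\int y(t-x)F(dx),\qquad \G y=y-F*y .
\]
If $y$ is nondecreasing and right-continuous, we identify it with the measure
$dy$, and then
\[
\G y(t)=\int y(t-x,t]\,F(dx)=\int_{(-\infty,t]}G(t-u)\,dy(u).
\]
The letter $C$ denotes constants that do not depend on $n$.

The $n$th system has $n$ servers and $m=m_n\ge0$ waiting places. The pure loss
system is the case $m=0$. Jobs arrive at the points
$\dots<a_0\le0<a_1<\cdots$ of a stationary renewal process $A$ with rate
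$\lambda=\lambda_n\ge1$. Interarrival times are distributed as $T/\lambda$,
where $T>0$, $\E T=1$ and $\operatorname{Var}T=c^2<\infty$. Job $k$ brings a
service time $S_k$, and the $S_k$ are i.i.d.\ with law $F$ and independent of
$A$. The laws of $T$ and $S$ do not depend on $n$.

A job that finds $n+m$ jobs present is lost, where departures at the same
instant are processed first. The other jobs are served in order of arrival,
without idling. Let $b_k$ be the time at which job $k$ enters service, with
$b_k=\infty$ if it is lost. The peakedness is
\[
z=1+(c^2-1)\int_0^\infty G(u)^2\,du .
\]
We assume $z>0$, which excludes only the case that both $T$ and $S$ are constant.

\begin{assumption}[Halfin--Whitt regime]\label{as:hw}
$\beta_n=(n-\lambda)/\sqrt\lambda\to\beta\in\R$ and
$\kappa_n=m/\sqrt\lambda\to\kappa\in[0,\infty)$.
\end{assumption}

\begin{assumption}[Stationarity]\label{as:stat}
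For each $n$, the marked point process $(a_k,S_k,b_k)_{k\in\Z}$ is stationary in
time, and $S_k$ is independent of
$\F_k=\sigma(A;\ b_j,\,j\le k;\ S_j,\,j<k)$.
\end{assumption}

Such a regime always exists if $m=0$, and for every $m$ if $T$ is unbounded
(Section~\ref{sec:exist}). It need not be unique, and our results hold for any
choice. The last assumption only concerns large waiting rooms.

\begin{assumption}\label{as:dens}
Either $\kappa=0$, or $F$ has a density.
\end{assumption}

\paragraph{Scaled processes.}
Let $N(t)$ be the number of jobs present. Let $\Lambda$ count losses and $K$
count entries into service, with $A(0)=\Lambda(0)=K(0)=0$. The blocking
probability is $B_n=\E\Lambda(1)/\lambda$. We set
\[
X_n=(N-n)/\sqrt\lambda,\qquad L_n=\Lambda/\sqrt\lambda,
\qquad\text{so that}\quad \E L_n(1)=\sqrt\lambda B_n .
\]

\paragraph{The limit problem.}
Define
\[
\Gamma_a(t)=\int_0^\infty G(u)G(u+|t|)\,du,\qquad
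\Gamma_s(t)=\int_0^\infty F(u)G(u+|t|)\,du .
\]
Let $\zeta$ be a centered stationary Gaussian process on $\R$ with covariance
$\Gamma=c^2\Gamma_a+\Gamma_s$. The function $\Gamma$ is nonnegative and
Lipschitz, it vanishes at infinity, and $\Gamma(0)=z$. In particular, $\zeta$ is
ergodic and can be taken continuous.

A pair $(L,Q)$ of right-continuous processes is \emph{feasible} if
$(\zeta,dL,Q)$ is stationary, $L$ is nondecreasing, $L(0)=0$, $\E L(1)<\infty$,
and
\begin{equation}\label{eq:feas}
0\le Q\le\kappa,\qquad X:=\zeta-\beta+F*Q-\G L\le Q .
\end{equation}
A feasible pair is a \emph{solution} if, in addition,
\begin{equation}\label{eq:sol}
Q=X^+\qquad\text{and}\qquad X=\kappa\ \text{ on the support of } dL .
\end{equation}
When $\kappa=0$, feasibility simply says that
$\int_{(-\infty,t]}G(t-u)\,dL(u)\ge\zeta(t)-\beta$ for all $t$.

\subsection{Main Results: Moment Bounds, Convergence and Sharp Estimates}

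\begin{theorem}\label{thm:mom}
Under Assumptions \ref{as:hw} and \ref{as:stat},
\[
\sup_n\ \E\Big[\sup_{0\le t\le1}X_n(t)^2+L_n(1)^2\Big]<\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:lim}
Under Assumptions \ref{as:hw}--\ref{as:dens}, the limit problem has a solution.
It is continuous, and its joint law with $\zeta$ is unique. Moreover,
$(X_n,L_n)\Rightarrow(X,L)$ uniformly on compact sets,
$\E X_n(0)^\pm\to\E X(0)^\pm$, and
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\sqrt\lambda B_n=\ell:=\E L(1)=\E X(0)^--\beta
=\min\{\E L'(1):(L',Q')\text{ is feasible}\}.
\end{equation}
\end{theorem}

The next theorem evaluates $\ell$. We extend \eqref{eq:H} by continuity, setting
$H_0(\beta)=\beta^-=\max(-\beta,0)$.

\begin{theorem}\label{thm:hay}
Let $\kappa=0$.
\begin{enumerate}[(i)]
\item For every $F$, $\ell$ lies between $H_1(\beta)$ and $H_{c^2}(\beta)$.
\item If $F$ is exponential, or if $F=(1-\theta)\delta_0+\theta\delta_{1/\theta}$
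with $\theta\in(0,1]$, then $\ell=H_z(\beta)$. In the latter case
$z=1+(c^2-1)\theta$, so neither bound in (i) can be improved.
\item If $F$ has no atoms, then
$\displaystyle\lim_{\beta\to\infty}\frac{\ell}{H_z(\beta)}=\frac{1+c^2}{2z}$.
\end{enumerate}
\end{theorem}

Thus constant service times maximize blocking when $c>1$ and minimize it when
$0<c<1$. By (iii), Hayward's approximation is not asymptotically exact for any
continuous $F$ with $\int G^2\neq1/2$, unless $c=1$. For $c=0$ and nearly
constant service times, the factor in (iii) is arbitrarily large. We do not
obtain a closed form for $\ell$ in general, nor a rate of convergence.

\section{Sketch of Proof}\label{sec:sketch}

\subsection{Basic Adjoint Relationship and Test Functions}

The BAR expresses the mean change of a test function through its drift and its
jumps. At a jump, the new interarrival or service time is independent of the
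past. We use two test processes that have no drift and whose jumps have mean
zero.

The first is the arrival count corrected by the residual interarrival time $R$,
as in \citet{GCD}. With $T_k=\lambda(a_{k+1}-a_k)$,
\begin{equation}\label{eq:arr}
A(t)-\lambda t-\lambda R(t)+\lambda R(0)=\sum_{k=1}^{A(t)}(1-T_k),\qquad t\ge0.
\end{equation}

The second is indexed by an observation time $t$. Each job contributes the
indicator that it is in service at $t$, corrected by the conditional probability
of this event. With $F=0$ on $[-\infty,0)$, the total is
\begin{equation}\label{eq:Y}
Y(t)=\sum_k\big(F(t-b_k)-\one\{b_k+S_k\le t\}\big).
\end{equation}
Let $\xi_k$ be any such contributions, $W_k$ their partial sums over a finite
range of $k$, and $W$ their sum over that range. Write $\E^A$ for expectation
given $A$. Since only jump terms are present, the BAR, accumulated over the
arrivals, takes the elementary form
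\begin{equation}\label{eq:bar}
\E^Af(W)-f(0)=\sum_k\E^A\big[f(W_{k-1}+\xi_k)-f(W_{k-1})\big].
\end{equation}
Averaging over $A$ would turn the sum into an integral of Palm expectations, but
the conditional form is more convenient here.

\begin{lemma}\label{lem:ind}
Let $\xi_k$ be $\F_{k+1}$-measurable, with $|\xi_k|\le1$, $\E[\xi_k|\F_k]=0$ and
$\sum_k|\xi_k|<\infty$. Put $v_k=\E[\xi_k^2|\F_k]$, and suppose that
$\sum_kv_k\le V$, where $V$ is a function of $A$. Then for every even $q$,
\[
\E^A\Big(\sum_k\xi_k\Big)^q\le C_q(1+V)^{q/2}.
\]
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to treat finite sums. Take $f(y)=y^q$ in
\eqref{eq:bar}. The term linear in $\xi_k$ has mean zero, and the rest is at
most $C(1+W_{k-1}^{q-2})\xi_k^2$. Hence
$\E^AW^q\le CV(1+\E^A\max_kW_k^{q-2})$. This settles $q=2$. For $q\ge4$, Doob's
inequality gives $\E^AW^q\le CV(1+\E^AW^{q-2})$, and the claim follows by
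induction.
\end{proof}

\subsection{The State Equation and the Steps of the Proof}

Put $\hat A_n(t)=(A(t)-\lambda t)/\sqrt\lambda$, $\hat Y_n=Y/\sqrt\lambda$ and
$\zeta_n=\G\hat A_n+\hat Y_n$. Flow balance in the waiting room gives
\begin{equation}\label{eq:flow}
K(s,t]=A(s,t]-\Lambda(s,t]+(N(s)-n)^+-(N(t)-n)^+\ \le\ A(s,t]+m .
\end{equation}
In particular $\G K\le\G A+m$, so the series \eqref{eq:Y} converges absolutely.
The number of jobs in service is $\min(N,n)=\G K+Y$. Substituting
\eqref{eq:flow} and using $\E S=1$, we get
$-X_n^-=\zeta_n-\beta_n-\G(L_n+X_n^+)$. Equivalently,
\begin{equation}\label{eq:state}
X_n=\zeta_n-\beta_n+F*X_n^+-\G L_n,\qquad X_n\le\kappa_n,\qquad
X_n=\kappa_n\text{ at every loss.}
\end{equation}
So each system solves \eqref{eq:feas}--\eqref{eq:sol} exactly, with its own
noise and parameters. The proof has four steps.
\begin{enumerate}[(S1)]
\item The two test processes give uniform moment bounds on $\zeta_n$. These pass
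to $L_n$ and $X_n$ through \eqref{eq:state}
(Sections~\ref{sec:noise} and \ref{sec:mom}).
\item An exponential test function gives $\zeta_n\Rightarrow\zeta$
(Section~\ref{sec:clt}).
\item The limit problem has at most one solution, and this solution minimizes the
loss rate (Section~\ref{sec:comp}).
\item Every limit point of $(X_n,L_n)$ is a solution (Section~\ref{sec:lim}).
\end{enumerate}
Since the constraints \eqref{eq:feas} are linear, adding independent noise can
only increase $\ell$. This allows a comparison with Poisson arrivals, where
Erlang's formula applies (Section~\ref{sec:hay}).

\section{Proof Details}\label{sec:proof}

\subsection{Moment Bounds for the Noise}\label{sec:noise}

\paragraph{Arrivals.}
By \eqref{eq:arr}, for $0\le t\le s$,
\[
|A(t)-\lambda t|\le\Big|\sum_{k=1}^{A(t)}(1-T_k)\Big|
+\max_{1\le k\le A(s)}T_k+\lambda\min(a_1,s),
\]
where an empty maximum is zero. The event $\{A(s)\ge k\}$ is independent of
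$T_k,T_{k+1},\dots$. By Doob's inequality and Wald's identities, the suprema of
the first two terms have second moments at most $4c^2\lambda s$ and
$(1+c^2)\lambda s$. The third has second moment at most
$\lambda s\,\E[\lambda a_1]=(1+c^2)\lambda s/2$. Therefore
\begin{equation}\label{eq:Amax}
\E\sup_{0\le t\le s}\hat A_n(t)^2\le Cs .
\end{equation}
By stationarity and Minkowski's inequality, for every Borel set $J$,
\begin{equation}\label{eq:Atail}
\Big\|\sup_{0\le t\le1}\Big|\int_J\hat A_n(t-x,t]\,F(dx)\Big|\Big\|_2
\le C\int_J\sqrt{1+x}\,F(dx).
\end{equation}
The number of arrivals in an interval of length $1/\lambda$ has a geometric tail
that does not depend on $n$. Hence, for every $q\ge1$,
\begin{equation}\label{eq:Acount}
\|A(s,t]\|_q\le C_q\big(1+\lambda(t-s)\big).
\end{equation}

\paragraph{Services.}
For $s<t$, put
\[
D(s,t)=\sum_k\big(F(t-b_k)-F(s-b_k)\big)=\int K(s-x,t-x]\,F(dx).
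\]
Then $Y(t)-Y(s)$ is $D(s,t)$ minus the number of departures in $(s,t]$. Its
terms have conditional variances with sum at most $D(s,t)$. By \eqref{eq:flow},
Lemma~\ref{lem:ind} applies with $V=\int A(s-x,t-x]F(dx)+m$. Together with
\eqref{eq:Acount}, it gives
\begin{equation}\label{eq:Yinc}
\E|\hat Y_n(t)-\hat Y_n(s)|^8\le C\big(t-s+\lambda^{-1/2}\big)^4\le C(t-s)^2,
\qquad 1/\lambda\le t-s\le3 .
\end{equation}
In the same way, $V=\G A(0)+m$ gives $\E\hat Y_n(0)^8\le C$.

Let $\tilde Y_n$ be the linear interpolation of $\hat Y_n$ on the grid
$t_j=j/\lambda$. By \eqref{eq:Yinc},
$\E|\tilde Y_n(t)-\tilde Y_n(s)|^8\le C|t-s|^2$ whenever $|t-s|\le1$. By
Kolmogorov's criterion, $(\tilde Y_n)$ is tight in $C(\R)$ and
$\sup_{[0,1]}|\tilde Y_n|$ is bounded in $L^8$.

Both $D(t_j,t)$ and the departure count are nondecreasing in $t$. So on
$[t_j,t_{j+1}]$,
\[
|\hat Y_n-\tilde Y_n|\le2|\hat Y_n(t_{j+1})-\hat Y_n(t_j)|
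+\lambda^{-1/2}D(t_j,t_{j+1}).
\]
Let $d(\eta)\le1$ be the total variation distance between the laws of $S$ and
$S+\eta$. The equality in \eqref{eq:flow} gives
\[
D(t_j,t_{j+1})\le\int A(t_j-x,t_{j+1}-x]\,F(dx)+m\,d(1/\lambda).
\]
At most $\lambda+1$ cells cover $[0,1]$. Bounding maxima by sums of eighth
powers, and using \eqref{eq:Acount} and \eqref{eq:Yinc}, we obtain
\begin{equation}\label{eq:grid}
\Big\|\sup_{[0,1]}|\hat Y_n-\tilde Y_n|\Big\|_8
\le C\lambda^{-1/8}+\kappa_n\,d(1/\lambda).
\end{equation}
Combining these bounds with \eqref{eq:Atail},
\begin{equation}\label{eq:zeta}
\sup_n\E\sup_{[0,1]}\zeta_n^2<\infty .
\end{equation}

\subsection{Proof of Theorem \ref{thm:mom}}\label{sec:mom}

Let $J$ be a closed interval of length $h$ that contains a loss, and let $t$ be
the last loss in $J$. Since $X_n(t)=\kappa_n\ge(F*X_n^+)(t)$, equation
\eqref{eq:state} gives $\G L_n(t)\le\zeta_n(t)-\beta_n$. Also
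$\G L_n(t)\ge p\,L_n(J)$. Therefore, for every closed $J$ of length $h$,
\begin{equation}\label{eq:block}
L_n(J)\le p^{-1}\sup_J(\zeta_n-\beta_n)^+ .
\end{equation}
By \eqref{eq:zeta} and stationarity, $\|L_n(s,t]\|_2\le C(1+t-s)$. Finally,
\[
\kappa_n\ge X_n(t)\ge\zeta_n(t)-\beta_n-\int L_n(-x,1]\,F(dx),\qquad 0\le t\le1,
\]
and the integral has $L^2$ norm at most $C(2+\E S)$. \qed

\subsection{Convergence of the Noise}\label{sec:clt}

\begin{proposition}\label{prop:clt}
Under Assumptions \ref{as:hw}--\ref{as:dens}, $\zeta_n\Rightarrow\zeta$
uniformly on compact sets.
\end{proposition}

\begin{proof}
The functional central limit theorem for renewal processes gives
$\hat A_n\Rightarrow c\mathcal W$, where $\mathcal W$ is a two-sided Brownian
motion. The map $y\mapsto\int_{[0,r]}y(\cdot-x,\cdot]F(dx)$ is continuous for
local uniform convergence. By \eqref{eq:Atail}, the part $x>r$ is uniformly
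small for large $r$. Hence $\G\hat A_n\Rightarrow c\,\G\mathcal W$, which has
covariance $c^2\Gamma_a$.

Under Assumption~\ref{as:dens}, the right side of \eqref{eq:grid} tends to zero.
So $(\hat Y_n)$ is tight with continuous limit points. It remains to show that,
given $A$, its finite-dimensional distributions become Gaussian with covariance
$\Gamma_s$.

For $s\le t$, the $k$th terms of $Y(s)$ and $Y(t)$ have covariance
$F(s-b_k)G(t-b_k)$ given $\F_k$. The sum of these covariances is
\begin{equation}\label{eq:cov}
\iint K(J_{x,x'})\,F(dx)F(dx'),\qquad J_{x,x'}=(t-x',s-x],
\end{equation}
where the interval may be empty. We have $|J_{x,x'}|\le x'$ and
$\iint|J_{x,x'}|F(dx)F(dx')=\Gamma_s(t-s)$. By \eqref{eq:flow}, \eqref{eq:Amax}
and Theorem~\ref{thm:mom}, every interval $J$ satisfies
$\E|K(J)-\lambda|J||\le C\sqrt\lambda(1+|J|)$. Thus \eqref{eq:cov}, divided by
$\lambda$, tends to $\Gamma_s(t-s)$ in $L^1$.

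Now fix a finite linear combination
$W=\sum_j\theta_j\hat Y_n(s_j)=\sum_k\xi_k$, where $\xi_k$ is the contribution
of job $k$. Then $|\xi_k|\le C\lambda^{-1/2}$. The conditional variances $v_k$
satisfy
\[
\sum_kv_k\to\sigma^2:=\sum_{j,j'}\theta_j\theta_{j'}\Gamma_s(s_j-s_{j'})
\ \text{ in } L^1,\qquad
\sum_kv_k\le V:=\frac C\lambda\sum_j(\G A(s_j)+m),
\]
and $V$ is bounded in $L^1$. Taylor's formula gives
$\E[e^{i\xi_k+v_k/2}|\F_k]=1+O(\lambda^{-1/2}v_k)$. Telescoping as in
\eqref{eq:bar}, first over finite ranges of $k$, yields
\[
\Big|\E^A\exp\Big(iW+\tfrac12\sum_kv_k\Big)-1\Big|\le C\lambda^{-1/2}Ve^{V/2}.
\]
Also $\E^A|1-\exp(\frac12\sum_kv_k-\frac12\sigma^2)|
\le e^{V/2}\,\E^A|\sum_kv_k-\sigma^2|$. Both bounds tend to zero in probability,
so $\E^Ae^{iW}\to e^{-\sigma^2/2}$ in probability. Hence the limit of $\hat Y_n$
is Gaussian with covariance $\Gamma_s$ and independent of $\mathcal W$.
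\end{proof}

\subsection{The Comparison Principle}\label{sec:comp}

Call $[\tau,\tau+r]$ a \emph{quiet window} if $\zeta<\beta-\kappa$ on it. On
such a window, every solution has $X\le\zeta-\beta+\kappa<0$. Hence $Q=0$ there,
and $dL$ does not charge the window.

\begin{lemma}\label{lem:quiet}
For every $r>0$, almost surely there are quiet windows $[\tau,\tau+r]$ with
$\tau$ arbitrarily large and positive, and with $\tau$ arbitrarily large and
negative.
\end{lemma}

\begin{proof}
Let $\Xi=\int_0^r\zeta(u)\,du$ and $g(t)=\int_0^r\Gamma(t-u)\,du$. Since
$\Gamma\ge0$ and $\Gamma(0)>0$, we have $\min_{[0,r]}g>0$. The continuous process
$\zeta-g\,\Xi/\operatorname{Var}\Xi$ is independent of $\Xi$, and $\Xi$ is
unbounded below. So $[0,r]$ is quiet with positive probability, and the ergodic
theorem finishes the proof.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $(L,Q)$ be a solution and $(L',Q')$ a feasible pair, jointly stationary with
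$\zeta$. Then $\E L(1)\le\E L'(1)$. If $(L',Q')$ is also a solution, the two
pairs coincide almost surely.
\end{proposition}

\begin{proof}
Put $M=L+Q$ and $U=\zeta-\beta+F*M=X+L$, and define $M',U'$ in the same way.
Conditions \eqref{eq:feas} and \eqref{eq:sol} give
\[
M=\max(L,U),\quad L=U-\kappa\text{ on }\operatorname{supp}dL,\quad
M'\ge\max(L',U'),\quad L'\ge U'-\kappa .
\]
Let $\Delta=\max(L-L',M-M')$. Then $U-U'\le F*\Delta$. The process $\Delta$ has
stationary increments, with mean $\gamma=\E L(1)-\E L'(1)$ per unit time.

\emph{Step 1: a maximum principle.} We claim that for $a<t$,
\begin{equation}\label{eq:max}
\Delta(t)\le\max\Big\{\Delta(a),\ \sup_{a<s\le t}(F*\Delta)(s)\Big\}.
\end{equation}
If $L(t)=L(a)$, then $(L-L')(t)\le\Delta(a)$. Otherwise, let $s$ be the last
point of $\operatorname{supp}dL$ in $(a,t]$. Then $L(t)=U(s)-\kappa$ and
$L'(t)\ge U'(s)-\kappa$, so $(L-L')(t)\le(F*\Delta)(s)$. Since
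$M-M'\le\max(L-L',U-U')$, the claim follows.

\emph{Step 2: growth of the running maximum.} Fix $\tau\in\R$ and define
\[
\Psi(t)=\sup_{[\tau,\tau+t]}\Delta-\Delta(\tau),\qquad
e(t)=\int_{(t,\infty)}\Big(\sup_{[\tau-x,\tau]}\Delta-\Delta(\tau)\Big)F(dx).
\]
Both functions are nonnegative, $\Psi$ is nondecreasing, and $e$ is
nonincreasing. Let $t\ge h$ and $s\in(t,t+h]$. Splitting the integral over
$x\le h$, $h<x\le s$ and $x>s$ gives
\[
(F*\Delta)(\tau+s)-\Delta(\tau)\le(1-p)\Psi(t+h)+p\Psi(t)+e(t).
\]
By \eqref{eq:max} with $a=\tau+t$, it follows that
$\Psi(t+h)-\Psi(t)\le e(t)/p$. Summing these inequalities,
\begin{equation}\label{eq:growth}
\Psi(t)\le\Psi(r)+\frac1{ph}\int_{r-h}^te(u)\,du,\qquad t\ge r\ge1 .
\end{equation}
Since $\E S<\infty$, we can fix $r\ge1$ so large that
\begin{equation}\label{eq:r}
\frac1{ph}\,\E[S;\,S>r-h]\le\frac14 .
\end{equation}

\emph{Step 3: the loss rates.} Suppose that $\gamma\ge0$. Take $\tau=0$ and put
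$\omega(t)=\E\Psi(t)$. This function is finite, nondecreasing and subadditive.
Hence $\omega(x)\min(x,t)\le2x\,\omega(t)$ for all $x,t>0$. By stationarity,
\begin{equation}\label{eq:back}
\E\Big[\sup_{[-x,0]}\Delta-\Delta(0)\Big]=\omega(x)-\gamma x\le\omega(x).
\end{equation}
Taking expectations in \eqref{eq:growth} and using \eqref{eq:r},
\[
\omega(t)\le\omega(r)+\frac1{ph}\,\E\big[\omega(S)\min(S,t);\,S>r-h\big]
\le\omega(r)+\tfrac12\,\omega(t).
\]
So $\omega$ is bounded. As $\gamma t\le\omega(t)$, we get $\gamma=0$. This proves
$\E L(1)\le\E L'(1)$. It also shows, with \eqref{eq:back}, that
$\sup_\R\Delta<\infty$ almost surely whenever $\gamma=0$.

\emph{Step 4: uniqueness.} Let both pairs be solutions, and put
$\underline\Delta=\min(L-L',M-M')$. Step 3, applied in both orders, gives
$\gamma=0$ and
\[
\Omega:=\sup_\R\Delta-\inf_\R\underline\Delta<\infty\quad\text{almost surely.}
\]
Take a quiet window $[\tau,\tau+r]$. On it, $\Delta$ and $\underline\Delta$
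equal the same constant, so $\Psi(r)=0$. Moreover $e(u)\le\Omega\,G(u)$. The
bound \eqref{eq:growth} holds path by path for every $\tau$, and with
\eqref{eq:r} it gives $\sup_{[\tau,\infty)}\Delta\le\Delta(\tau)+\Omega/4$.
Exchanging the two solutions gives
$\inf_{[\tau,\infty)}\underline\Delta\ge\Delta(\tau)-\Omega/4$. Hence
\[
\sup_{[\tau,\infty)}\Delta-\inf_{[\tau,\infty)}\underline\Delta\le\Omega/2 .
\]
By Lemma~\ref{lem:quiet} we may let $\tau\to-\infty$, which gives
$\Omega\le\Omega/2$. So $\Omega=0$. Since $L(0)=L'(0)$, the pairs coincide.
\end{proof}

Two feasible pairs on different probability spaces can be coupled so that they
share $\zeta$ and are conditionally independent given $\zeta$. This coupling is
stationary. As in the Yamada--Watanabe argument, Proposition~\ref{prop:comp}
then shows that the solution is unique in law and is a function of $\zeta$. It
also shows that the solution attains the minimum in \eqref{eq:main}.

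\subsection{Proof of Theorem \ref{thm:lim}}\label{sec:lim}

\paragraph{Compactness.}
Let $P_n=F*X_n^+$. Then $0\le P_n\le\kappa_n$ and
$|P_n(t+\eta)-P_n(t)|\le\kappa_nd(\eta)$. By Assumption~\ref{as:dens}, $(P_n)$
is tight with continuous limit points. By Theorem~\ref{thm:mom}, the measures
$dL_n$ are tight in the vague topology.

Given any subsequence, we pass to a further one and use Skorokhod's
representation. We may thus assume that, almost surely,
$(\zeta_n,P_n)\to(\zeta,P)$ locally uniformly and $dL_n\to dL$ vaguely. The limit
$(\zeta,P,dL)$ is stationary and $dL$ has finite intensity, so it has no fixed
atoms. Therefore $L_n(u)\to L(u)$ almost surely for each $u$, and also in $L^1$
by Theorem~\ref{thm:mom}.

Since $\E|L_n(u)|\le C|u|$, dominated convergence gives
$(F*L_n)(t)\to(F*L)(t)$ in $L^1$ for each $t$. Along a further subsequence this
holds almost surely at all rational $t$. By monotonicity it then holds at all
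continuity points of $F*L$.

\paragraph{The limit is a solution.}
Define the right-continuous process $X=\zeta-\beta+P-\G L$. By \eqref{eq:state},
$X_n(t)\to X(t)$ for all but countably many $t$, so $X\le\kappa$ everywhere. If
$\kappa=0$, then $P=0=F*X^+$. If $F$ has a density, then $P=F*X^+$ by dominated
convergence. Thus $(L,X^+)$ is feasible.

Let $t\in\operatorname{supp}dL$, and let $\eta>0$ be such that $L$ and $F*L$ are
continuous at $t+\eta$. For large $n$ there is a loss in $(t-\eta,t+\eta]$.
Applying \eqref{eq:state} at the last such loss gives
\[
L_n(t+\eta)\le\sup_{|u-t|\le\eta}(\zeta_n+P_n)(u)-\beta_n-\kappa_n
+(F*L_n)(t+\eta).
\]
Let $n\to\infty$ and then $\eta\downarrow0$. This gives $X(t)\ge\kappa$, so
\eqref{eq:sol} holds.

\paragraph{Continuity.}
Let $j(t)$ be the jump of $L$ at $t$. The jump of $F*L$ at $t$ is
$j^*(t)=\sum_xF(\{x\})\,j(t-x)$, and $X(t)-X(t-)=j^*(t)-j(t)$. If $j(t)>0$, then
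$X(t)=\kappa\ge X(t-)$. Hence $j\le j^*$ everywhere. By stationarity,
$\E\sum_{0<t\le1}j^*(t)\le\E\sum_{0<t\le1}j(t)<\infty$, so $j=j^*$ almost surely.

If $F$ has no positive atom, then $j=F(0)j$ and so $j=0$. If $F$ has an atom
$x>0$, then a jump at $u$ forces jumps at $u+x,u+2x,\dots$, which contradicts
Lemma~\ref{lem:quiet}. So $L$, $F*L$ and $X$ are continuous. The monotone
functions $L_n$ and $F*L_n$ therefore converge locally uniformly, and so does
$X_n$.

\paragraph{Conclusion.}
By Section~\ref{sec:comp}, the law of the limit does not depend on the
subsequence, so the whole sequence converges. Theorem~\ref{thm:mom} gives
convergence of $\E L_n(1)$ and $\E X_n(0)^\pm$. Taking expectations in the
definition of $X$ gives $\E X(0)=-\beta+\E X(0)^+-\ell$. This completes the proof
of \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{thm:hay}}\label{sec:hay}

Fix $F$ and $\kappa=0$, and write $\ell[\Gamma]$ for the minimal loss rate when
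the noise has covariance $\Gamma$. Let $\Gamma_0=\Gamma_a+\Gamma_s$, so that
$\Gamma_0(t)=\int_{|t|}^\infty G$. This is the covariance for Poisson arrivals.
Theorem~\ref{thm:lim} and the limit of Erlang's formula quoted in the
introduction give $\ell[\Gamma_0]=H_1(\beta)$ for all $\beta$. Multiplying
$\zeta$, $\beta$ and $L$ by a common constant preserves solutions, so
\begin{equation}\label{eq:scale}
\ell[v\Gamma_0]=H_v(\beta),\qquad v>0 .
\end{equation}

\paragraph{Proof of (i).}
Suppose that $\zeta'=\zeta+\eta$, where $\eta$ is a continuous centered
stationary Gaussian process independent of $\zeta$. Let $L'$ be the solution for
$\zeta'$. Average $\G L'\ge\zeta+\eta-\beta$ over the law of $\eta$. The result
says that $\E[L'|\zeta]$ is feasible for $\zeta$, and this process has the same
mean as $L'$. So adding a covariance cannot decrease $\ell$. Now use
\eqref{eq:scale} and the identities
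\begin{align*}
\Gamma&=\Gamma_0+(c^2-1)\Gamma_a,& c^2\Gamma_0&=\Gamma+(c^2-1)\Gamma_s
&&\text{if }c\ge1,\\
\Gamma_0&=\Gamma+(1-c^2)\Gamma_a,& \Gamma&=c^2\Gamma_0+(1-c^2)\Gamma_s
&&\text{if }c<1 .
\end{align*}
When $c=0$, the lower bound $\ell\ge\beta^-$ follows directly from
\eqref{eq:main}.

\paragraph{Proof of (ii).}
For exponential $F$ we have $\Gamma_a=\Gamma_0/2$, and for the two-point law we
have $\Gamma_a=\theta\Gamma_0$. In both cases $\Gamma=z\Gamma_0$, so
\eqref{eq:scale} applies.

\paragraph{Proof of (iii).}
Since $F$ has no atoms, $G$ is uniformly continuous and $G(0)=1$. As
$t\downarrow0$, we have $\Gamma_0(t)=1-t+o(t)$ and
\[
\Gamma_a(0)-\Gamma_a(t)=\frac12\int_0^tG^2
+\frac12\int_0^\infty\big(G(u)-G(u+t)\big)^2du=\frac t2+o(t).
\]
Hence $\Gamma(t)/z=1-\alpha|t|+o(t)$ with $\alpha=(1+c^2)/(2z)$. Also
$\Gamma(t)<z$ for $t\ne0$, since otherwise $\Gamma$ would be periodic.

We use Pickands' theorem \citep{Pick,Pit}. It states that a continuous centered
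stationary Gaussian process with unit variance, whose correlation has these two
properties, exceeds the level $x$ somewhere on $[0,u]$ with probability
asymptotic to $\alpha ux\varphi(x)$ as $x\to\infty$. Put $b=\beta/\sqrt z$ and
$\chi(J)=\sup_J(\zeta-\beta)^+$. Integrating over $x>b$ gives, for fixed $u>0$,
\begin{equation}\label{eq:pick}
\E\chi([0,u])\sim\alpha u\sqrt z\,\varphi(b)\sim\alpha u\,H_z(\beta),
\qquad\beta\to\infty .
\end{equation}

For the upper bound, fix $u\in(0,h]$. Cut $\R$ into blocks $J$ of length $u$,
with an independent uniform offset. Put an atom of size $\chi(J)/G(u)$ at the
left end of each block. This measure is feasible, so
$\ell\le\E\chi([0,u])/(uG(u))$. Now use \eqref{eq:pick} and let $u\downarrow0$.

For the lower bound, fix $\varepsilon>0$ and let
$J_i=[-\varepsilon-(i+1)h,-\varepsilon-ih]$ for $i\ge0$. The argument for
\eqref{eq:block} also applies to the solution $L$, so $L(J_i)\le\chi(J_i)/p$.
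Since $\zeta-\beta\le\G L$ on $[0,1]$,
\begin{equation}\label{eq:lower}
\E\chi([0,1])\le(1+\varepsilon)\ell
+\frac1p\sum_{i\ge0}G(ih)\,\E\big[\chi(J_i);\,\chi([0,1])>0\big].
\end{equation}
Let $1-\delta=\sup_{t\ge\varepsilon}\Gamma(t)/z<1$. The Borell--TIS inequality
\citep[Theorem 2.1.1]{AT} states that the supremum of a bounded centered
Gaussian process with variances at most $\sigma^2$ exceeds its mean by $x$ with
probability at most $e^{-x^2/(2\sigma^2)}$. Apply it to $\zeta/\sqrt z$ on $J_i$,
and to $(\zeta(s)+\zeta(t))/\sqrt z$ on $[0,1]\times J_i$, where the variance is
at most $4-2\delta$. Uniformly in $i$, this gives
\[
\|\chi(J_i)\|_2\le e^{-b^2/4+O(b)},\qquad
\PP\big(\chi(J_i)>0,\ \chi([0,1])>0\big)\le e^{-b^2/(2-\delta)+O(b)} .
\]
By the Cauchy--Schwarz inequality and $\sum_iG(ih)<\infty$, the sum in
\eqref{eq:lower} is $o(\varphi(b))$. Now use \eqref{eq:pick} and let
$\varepsilon\downarrow0$. \qed

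\subsection{Existence of Stationary Regimes}\label{sec:exist}

We check the two claims made after Assumption~\ref{as:stat}. In each case it
suffices to construct a sequence that is stationary in the job index. Palm
inversion then gives the time-stationary version. It reweights only the arrival
process, so it preserves the required independence.

\paragraph{The case $m=0$.}
Take a two-sided i.i.d.\ input sequence $(T_k,S_k)$. Put $I_k=0$ for $k\le0$,
and for $k\ge1$ define the acceptance indicators by
\begin{equation}\label{eq:rule}
I_k=\one\Big\{\sum_{j<k}I_j\one\{S_j>a_k-a_j\}<n\Big\}.
\end{equation}
Average the law of $(T_k,S_k,I_k)_{k\in\Z}$ over the first $i$ shifts, and take
a weak limit point as $i\to\infty$. The limit is stationary. In it, $S_k$ is
still independent of all interarrival times, of $(S_j)_{j<k}$, and of
$(I_j)_{j\le k}$.

All these laws have the same input marginal. So probabilities converge for every
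event that depends measurably on the inputs and on finitely many $I_j$. Since
$\E S<\infty$, the sum in \eqref{eq:rule} can be cut to finitely many terms
outside an input event of arbitrarily small probability. Hence \eqref{eq:rule}
holds in the limit for all $k$.

\paragraph{The case of unbounded $T$.}
Start the system empty. By \eqref{eq:flow}, just after any arrival the expected
number of jobs with remaining work above $x$ is at most
$\E[2m+C(1+\lambda S);\,S>x]$. This bound tends to zero as $x\to\infty$. So the
total work just after an arrival is tight, and the next interarrival time
exceeds it with probability bounded below. The arrivals that find the system
empty are therefore regeneration points with finite mean spacing. The stationary
version of this regenerative sequence is the required regime.

\end{document}
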